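\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{num}[theorem]{}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\ovk}{\overline K}
\newcommand{\sS}{\mathscr S}
\newcommand{\sL}{\mathscr L}
\newcommand{\sD}{\mathscr D}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\sX}{\mathscr X}
\newcommand{\syn}{\mathrm{syn}}
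\newcommand{\pst}{\mathrm{pst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dr}{\mathrm{dR}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{On the abelian category of syntomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the constructible syntomic modules of D\'eglise and Nizio{\l}, on any variety over a $p$-adic field, carry a standard and a perverse $t$-structure whose hearts are full subcategories of $p$-adic sheaves. In dimension zero this identifies them with the bounded derived category of constructible Galois representations. The standard heart is stable under sub-objects when the residue field is algebraic over $\FF_p$. It is not when the residue field is the perfect closure of an infinite finitely generated field. The obstruction comes from a transcendence property of the slope decomposition of overconvergent $F$-isocrystals.
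\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The coefficients of absolute Hodge cohomology, Saito's mixed Hodge modules, form an abelian category. For syntomic cohomology, D\'eglise and Nizio{\l} \cite{DN} proposed as coefficients the modules over a motivic ring spectrum $\sE_{\syn}$. These inherit the six operations from motives, but by construction they form only a triangulated category. In this paper we construct the underlying abelian category and study its position among $p$-adic sheaves.

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Write $\sS(X)$ for the category of constructible syntomic modules on a $K$-variety $X$. The main theorem of \cite{DN}, which builds on Drew's thesis \cite{Drew}, gives a fully faithful functor
$$\rho^*:\quad \sS(\Spec K)\to D^b(\Rep_{\pst}(G_K)).$$
The target is equivalent to the derived category of admissible filtered $(\phi,N,G_K)$-modules. The representations $H^0(\rho^*M)$ are called \emph{constructible}; they form a category $\Rep_c(G_K)$. Two questions are left open in \cite[\S5.3]{DN}. Is the image of $\rho^*$ stable under truncation? Is $\Rep_c(G_K)$ stable under sub-objects and quotients?

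The answer to the first question is positive, for every $K$ and in every dimension.

\begin{thmA}[Theorems \ref{t-structure} and \ref{image}, Corollary \ref{derived}]
\leavevmode
\begin{enumerate}
\item For every $K$-variety $X$, the category $\sS(X)$ has a standard and a perverse $t$-structure. The \'etale realization $\sS(X)\to D^b_c(X,\Qp)$ is conservative, $t$-exact, and fully faithful on both hearts. If $X$ is quasi-projective, $\sS(X)$ is the bounded derived category of its standard heart $\Sh_{\syn}(X)$.
\item We have $\sS(\Spec K)\simeq D^b(\Rep_c(G_K))$, and the image of $\rho^*$ consists of all bounded complexes with constructible cohomology. A potentially semistable representation is constructible if and only if it is an iterated extension of images of maps between pure representations.
\end{enumerate}
\end{thmA}

Here a representation is \emph{pure} if it is a direct factor of a finite sum of groups $H^i(Y_{\ovk},\Qp(n))$ with $Y$ smooth and projective over $K$.

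It is suggested in \cite[Rem.~5.22]{DN} that a positive answer to the first question implies a positive answer to the second. In fact the second answer depends on the residue field.

\begin{thmB}[Theorems \ref{positive} and \ref{negative}]
\leavevmode
\begin{enumerate}
\item Let $k$ be algebraic over $\FF_p$, or algebraically closed. Then $\Sh_{\syn}(X)$ is stable under subsheaves for every $X$. A potentially semistable representation is constructible if and only if each of its Jordan--H\"older factors occurs in a pure representation.
\item Let $k$ be the perfect closure of an infinite finitely generated field. Then some pure representation has a subrepresentation that is not constructible.
\end{enumerate}
In particular, if $k$ is the perfect closure of a finitely generated field, $\Rep_c(G_K)$ is stable under sub-objects if and only if $k$ is finite.
\end{thmB}

The closest analogs of Theorem A are Ayoub's description of modules over the Betti spectrum \cite{Ay} and Tubach's work on Nori motives and Hodge modules \cite{Tu}. In those settings pure objects are semisimple. Here they are not, as ordinary elliptic curves show. Instead we resolve a cokernel by means of exterior powers, and we split it off using finiteness of cohomological dimension. The linear algebra is that of observable subgroups \cite{BHM}. For the derived equivalence in positive dimension we use Tubach's axiomatic form of a theorem of Nori \cite{No}. Theorem B(1) is a local counterpart of Andr\'e's observability theorem for arithmetic monodromy groups \cite{An}.

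Theorem B(2) takes the most work. We show that the unit root character of a generic quintic threefold is not a quotient of the cohomology of any smooth projective variety, whatever its reduction. To this end we differentiate Galois eigenvectors along discontinuous derivations of $W(\overline k)[1/p]$ that obey the chain rule for analytic functions. By Griffiths transversality and weak admissibility, the derivatives have slopes $\geq-1$. On the other hand, we show that these derivations produce every slope-lowering element of the monodromy Lie algebra, and for the quintic this includes an element of slope $-3$. This step follows the method of Ax \cite{Ax}, in the form given to it in \cite{BCFN}, and it relies on D'Addezio's parabolicity theorem \cite{DA2}. The same nilpotent Lie algebra appears as a local monodromy algebra in \cite{DvH}.

We do not characterize the irreducible constructible representations in terms of their filtered modules. For finite $k$, Theorem B(1) shows that this is the local analog of the Fontaine--Mazur problem, and we leave it open.

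\subsubsection*{Notation}
We put $K_0=W(k)[1/p]$ and write $\sigma$ for the Frobenius of Witt vectors. Varieties are separated schemes of finite type. Representations are continuous and finite dimensional over $\Qp$. Pure representations are stable under tensor products, duals, and exterior powers, and under restriction and induction along finite extensions of $K$. We cite \cite{DN} with the numbering of its 2015 version.

\section{$t$-structures on syntomic modules}
\subsection{The \'etale realization}
\begin{num}\label{recall}
We use the following results of \cite{DN}.
\begin{enumerate}
\item The categories $\sS(X)$ are idempotent complete and have the six operations. Each is generated, as a thick subcategory, by the free modules on constructible motives (Rem.~5.8, Thm.~5.9).
\item The functor $\rho^*$ is monoidal and fully faithful. Its image is generated, as a thick subcategory, by complexes $\mathrm R\Gamma_{\pst}(Y_{\ovk},n)$ with cohomology $H^*(Y_{\ovk},\Qp(n))$, for $Y$ smooth and projective (Thm.~5.13, Rem.~5.14).
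\item The groups $H^i_{\st}(G_K,V)=\Ext^i_{\Rep_{\pst}(G_K)}(\Qp,V)$ vanish for $i>2$, and $H^2_{\st}(G_K,V)$ is functorially a quotient of $D_{\st}(V)/ND_{\st}(V)$ (Prop.~2.7).
\end{enumerate}
\end{num}

\begin{num}
The spectrum $\sE_{\syn}$ is the image of the unit under the right adjoint of the potentially semistable realization of motives, and $\rho^*$ is the induced functor on modules. That realization lifts the \'etale realization $R$ of \cite[7.2.24]{CD1}; see \cite[Lemma 2.22, Thm.~5.13, Cor.~5.15]{DN}. By adjunction we get a map of commutative algebras $R(\sE_{\syn})\to\Qp$ in the ind-category of $D^b_c(\Spec K,\Qp)$. Define
$$r:\quad\sS(X)\to D^b_c(X,\Qp),\qquad rM=R(M)\otimes_{R(\sE_{\syn,X})}\Qp.$$
This functor sends the free module on a motive to the \'etale realization of that motive. Over $\Spec K$ it is $\rho^*$ followed by the forgetful functor. It is monoidal, and it commutes with pullbacks and with the left adjoints of smooth pullbacks. Hence it commutes with the six operations \cite[Thm.~4.4.25]{CD2}.
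\end{num}

\begin{lemma}\label{hom}
Let $M,M'\in\sS(X)$ and put $E^j=\Ext^j_{X_{\ovk}}(rM,rM')$.
\begin{enumerate}
\item If $E^{-1}=E^{-2}=0$, then $\Hom(M,M')=(E^0)^{G_K}$.
\item If $E^j=0$ for all $j<0$, then $\Hom(M,M')=\Hom(rM,rM')$.
\item The functor $r$ is conservative, and $M$ is dualizable if $rM$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a:X\to\Spec K$ be the structure map. The complex $\rho^*a_*\underline{\Hom}(M,M')$ has cohomology $E^*$. Since $\rho^*$ is fully faithful, we get a spectral sequence
$$H^i_{\st}(G_K,E^j)\Rightarrow\Hom(M,M'[i+j]),\qquad 0\leq i\leq2.$$
This gives (1). Comparison with the Hochschild--Serre spectral sequence gives (2). If $rM=0$, then $\End(M)=0$, so $r$ is conservative. For the last claim, apply conservativity to $\underline{\Hom}(M,\mathbf 1)\otimes M\to\underline{\Hom}(M,M)$.
\end{proof}

\subsection{Kernels and cokernels of lisse modules}
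The first map in the next lemma is the one that starts the Buchsbaum--Rim complex.
\begin{lemma}\label{koszul}
Let $A$ and $B$ be finite dimensional $\Qp$-vector spaces.
\begin{enumerate}
\item If $f:A\to B$ has rank $n$, then $\ker f$ is the image of the map $\Lambda^{n+1}A\otimes\Lambda^nB^\vee\to A$ given by
$$a_0\wedge\dots\wedge a_n\otimes\beta\mapsto\sum_i(-1)^i\beta(fa_0\wedge\dots\wedge\widehat{fa_i}\wedge\dots\wedge fa_n)\,a_i.$$
\item A subspace $W\subset A$ of dimension $w\geq1$ is the image of the contraction $\det W\otimes\Lambda^{w-1}A^\vee\to A$.
\end{enumerate}
The same holds for representations, and for lisse sheaves on a connected variety.
\end{lemma}
\begin{proof}
The composite of the map in (1) with $f$ factors through $\Lambda^{n+1}f=0$. Choose $a_1,\dots,a_n$ and $\beta$ with $\beta(fa_1\wedge\dots\wedge fa_n)=1$. For $a_0\in\ker f$ the displayed sum is then $a_0$. For (2), extend a basis of $W$ to a basis of $A$. Both maps are natural, which gives the last assertion.
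\end{proof}

For a smooth connected variety $U$, let $\sL(U)\subset\sS(U)$ be the full subcategory of modules whose realization is a lisse sheaf in degree $0$. It is stable under extensions, tensor products, duals, and exterior powers. By Lemma \ref{hom}, it has no negative Ext groups, and $r$ is fully faithful on it.

\begin{proposition}\label{cokernel}
For every map $f:A\to B$ in $\sL(U)$, there is a distinguished triangle $A'[1]\to\Cone(f)\to B'\to A'[2]$ with $A',B'\in\sL(U)$.
\end{proposition}
\begin{proof}
Put $Q=\coker(rf)$. For $n\geq1$ we construct a map $f_n:A_n\to A_{n-1}$ in $\sL(U)$ and a module $M_n$. The cohomology of $rM_n$ will be $Q$ in degree $0$, the sheaf $Z_n=\ker(rf_n)$ in degree $-n$, and zero elsewhere.

Start with $f_1=f$ and $M_1=\Cone(f)$. Given $f_n$ and $M_n$, Lemma \ref{koszul}(1) provides a map $f_{n+1}:A_{n+1}\to A_n$ in $\sL(U)$ whose realization has image $Z_n$. By Lemma \ref{hom}(2), the map $rA_{n+1}[n]\to Z_n[n]\to rM_n$ lifts to $A_{n+1}[n]\to M_n$. Let $M_{n+1}$ be its cone.

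Now take $n>2\dim U+2$. The Ext groups between lisse sheaves on $U_{\ovk}$ vanish outside $[0,2\dim U]$. So $rM_n\simeq Q\oplus Z_n[n]$ on $U_{\ovk}$, and for the pair $(M_n,M_n)$ we have
$$E^{-1}=E^{-2}=0,\qquad E^0=\End_{U_{\ovk}}(Q)\times\End_{U_{\ovk}}(Z_n).$$
The idempotent $(1,0)$ is Galois invariant. By Lemma \ref{hom}(1) it is an idempotent of $M_n$. Its image $B'$ satisfies $rB'\simeq Q$.

By Lemma \ref{hom}(2), the map $r\Cone(f)\to Q$ lifts to $\Cone(f)\to B'$. The fiber of this lift has realization $\ker(rf)[1]$, so it lies in $\sL(U)[1]$.
\end{proof}

\subsection{Gluing}
\begin{theorem}\label{t-structure}
Let $X$ be a $K$-variety, and let $(D^{\leq0},D^{\geq0})$ be the standard or the perverse $t$-structure on $D^b_c(X,\Qp)$. Then $(r^{-1}D^{\leq0},r^{-1}D^{\geq0})$ is a bounded $t$-structure on $\sS(X)$, and $r$ is fully faithful on its heart.
\end{theorem}
\begin{proof}
Orthogonality and full faithfulness follow from Lemma \ref{hom}(2). It remains to show that every $M\in\sS(X)$ is \emph{truncatable}, that is, that every truncation triangle of $rM$ lifts to $\sS(X)$. By orthogonality such lifts are functorial. Since idempotents split, a direct factor of a truncatable module is truncatable.

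We may assume that $X$ is reduced and nonempty. Let $\eta$ be a generic point. By Beilinson's Basic Lemma \cite[Lemma 3.3]{Be}, an affine variety over $\eta$ has a filtration by closed subvarieties whose successive relative cohomologies are each concentrated in one degree. So the constructible motives over $\eta$ are generated, as a thick subcategory, by motives whose realization is concentrated in degree $0$. By continuity \cite[Prop.~15.1.6]{CD2} and \ref{recall}(1), there is a smooth connected open $j:U\hookrightarrow X$ containing $\eta$ such that $j^*M$ lies in the thick subcategory generated by $\sL(U)$.

By Proposition \ref{cokernel}, $\sL(U)$ is an admissible abelian subcategory of $\sS(U)$. Being stable under extensions, it is the heart of a $t$-structure on the triangulated subcategory that it generates \cite[1.3.13--1.3.14]{BBD}. Hence $j^*M$ is truncatable. This covers the perverse case too, because on lisse complexes the two $t$-structures differ by a shift.

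Let $i:Z\hookrightarrow X$ be the complement of $U$. By noetherian induction the theorem holds on $Z$. Let $M'$ be the fiber of $M\to j_*\tau_{>0}j^*M$, and let $M''$ be the fiber of $M'\to i_*\tau_{>0}i^*M'$. Both $t$-structures on $D^b_c(X,\Qp)$ are glued from $U$ and $Z$, and this is the formula for $\tau_{\leq0}$ in a glued $t$-structure \cite[1.4.10]{BBD}. So $rM''=\tau_{\leq0}rM$. The other truncations follow by shifting.
\end{proof}

\begin{definition}
We denote by $\Sh_{\syn}(X)$ the standard heart of $\sS(X)$, viewed through $r$ as a full subcategory of constructible $\Qp$-sheaves on $X$.
\end{definition}

This subcategory is stable under kernels, cokernels, tensor products, pullbacks, and the functors $\mathrm R^if_*$ and $\mathrm R^if_!$.

\section{Constructible representations}
\subsection{The essential image}
The following lemma is due to Ringel \cite{Ri}.
\begin{lemma}\label{ringel}
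In an abelian category whose objects have finite length, let $\mathscr A$ be a full additive subcategory stable under kernels and cokernels. Then the iterated extensions of objects of $\mathscr A$ are stable under kernels and cokernels.
\end{lemma}
\begin{proof}
Let $f:V\to V'$ be a map of iterated extensions. Filter $V$ and $V'$ so that the graded pieces are simple objects of $\mathscr A$. We use induction on the length of the filtration of $V$. Let $S\subset V$ be its first step.

If $f(S)=0$, apply the induction hypothesis to $V/S\to V'$. Otherwise let $V'_j$ be the first step containing $f(S)$. Then $S\to\gr_jV'$ is nonzero, hence an isomorphism. So $V'/f(S)$ is an iterated extension, and $V/S\to V'/f(S)$ has the same kernel and cokernel as $f$.
\end{proof}

\begin{definition}
A representation is \emph{elementary} if it is the image of a map between pure representations. Equivalently, it embeds in a pure representation and is a quotient of another one.
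\end{definition}

Elementary representations are clearly stable under sums, tensor products, duals, direct factors, and images. By Lemma \ref{koszul}(1) they are stable under kernels, and dually under cokernels.

\begin{theorem}\label{image}
\leavevmode
\begin{enumerate}
\item We have $\Rep_c(G_K)=\Sh_{\syn}(\Spec K)$. The image of $\rho^*$ consists of the complexes with cohomology in $\Rep_c(G_K)$.
\item A potentially semistable representation is constructible if and only if it is an iterated extension of elementary ones.
\item The functor $D^b(\Rep_c(G_K))\to D^b(\Rep_{\pst}(G_K))$ is fully faithful. Hence $\rho^*$ induces a monoidal equivalence $\sS(\Spec K)\simeq D^b(\Rep_c(G_K))$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{t-structure}, the image of $\rho^*$ is a full triangulated subcategory stable under truncation. This gives (1). It also shows that $\Rep_c(G_K)$ is stable under images and potentially semistable extensions. As it contains the pure representations, it contains the iterated extensions in (2).

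Conversely, by Lemma \ref{ringel}, the complexes whose cohomology groups are such iterated extensions form a thick subcategory. It contains the image of $\rho^*$ by \ref{recall}(2). This proves (2).

For (3), let $V,W$ be constructible. By \cite[3.1.16]{BBD}, it suffices to kill each class in $H^i_{\st}(G_K,W^\vee\otimes V)$, $i>0$, by an injection of $V$ into a constructible representation. For $i=1$, use the extension defined by the class. For $i>2$ the group vanishes.

For $i=2$, let $T$ be the $H^1$ of a Tate elliptic curve. It is pure and contains $\Qp$. We can identify $D_{\st}(\operatorname{Sym}^nT)$ with the polynomials in $u$ of degree $\leq n$, so that $N=d/du$ and $\Qp$ corresponds to the constants. Choose $n$ with $N^n=0$ on $D_{\st}(W^\vee\otimes V)$. For $x$ in this space,
$$x\otimes1=N\Big(\sum_{j<n}(-1)^jN^jx\otimes\frac{u^{j+1}}{(j+1)!}\Big).$$
By \ref{recall}(3), the injection $V\to V\otimes\operatorname{Sym}^nT$ kills all classes of degree $2$.
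\end{proof}

\begin{corollary}\label{derived}
For $X$ quasi-projective over $K$, we have $D^b(\Sh_{\syn}(X))\simeq\sS(X)$.
\end{corollary}
\begin{proof}
We use the following result of Tubach \cite[\S2]{Tu}. Consider a rational six functors formalism on varieties over a field of characteristic $0$, whose categories have stable enhancements. Assume that it has a conservative $\ell$-adic realization commuting with the operations, and perverse $t$-structures for which this realization is $t$-exact. If over the base field it is the bounded derived category of its heart, then over every quasi-projective variety it is the bounded derived category of its standard heart.

The hypotheses hold with $\ell=p$, by Lemma \ref{hom}(3) and Theorems \ref{t-structure} and \ref{image}(3).
\end{proof}

\subsection{Sub-objects}
\begin{num}\label{finite}
Restriction and induction along a finite extension of $K$ preserve elementary representations, hence constructible ones. A representation is a direct factor of the induction of its restriction, and of the restriction of its induction. So both functors also reflect both properties.
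\end{num}

\begin{proposition}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item Every character that embeds in a pure representation is elementary.
\item The constructible representations are the potentially semistable representations all of whose Jordan--H\"older factors occur in pure representations.
\item $\Rep_c(G_K)$ is stable under sub-objects.
\item For every $K$-variety $X$, $\Sh_{\syn}(X)$ is stable under constructible subsheaves.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), and let $W$ be a subrepresentation of a pure representation. Then $\det W$ is elementary, hence so is $W$ by Lemma \ref{koszul}(2). So all subquotients of pure representations are elementary, and (2) follows from Theorem \ref{image}(2). Each of (2) and (4) implies (3). Condition (3) implies (1), because a constructible character is elementary by Theorem \ref{image}(2).

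Assume (3), and let $\sG\subset\sF$ with $\sF\in\Sh_{\syn}(X)$ and $X$ reduced. Over a field of characteristic $0$, constructible motives are generated by twists of motives of smooth projective varieties. So there is a nonempty smooth connected open $j:U\hookrightarrow X$ on which $\sG$ and $\sF$ are lisse, and on which the geometric Jordan--H\"older factors of $\sF$ occur in sheaves $\mathrm R^if_*\Qp$ with $f$ smooth and projective. The connected geometric monodromy groups of these sheaves are semisimple \cite[4.2.9]{De1}.

We claim that $j^*\sG\in\Sh_{\syn}(U)$. Let $w$ be its rank, which we may assume positive. Put $\chi=\det j^*\sG\subset\sF'=\Lambda^wj^*\sF$. By the above, some power $\chi^n$ with $n\geq1$ is geometrically trivial. It is therefore a direct factor of the pullback to $U$ of the representation
$$H^0(U_{\ovk},\chi^n)\subset H^0(U_{\ovk},\sF'^{\otimes n}),$$
which is constructible by (3). So $\chi^n\in\Sh_{\syn}(U)$. Now $\chi$ is the image of a map $\chi^n\otimes(\sF'^\vee)^{\otimes(n-1)}\to\sF'$, so $\chi\in\Sh_{\syn}(U)$. The claim follows from Lemma \ref{koszul}(2).

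Let $i$ be the inclusion of the complement of $U$. By noetherian induction, $\sG/j_!j^*\sG=i_*i^*\sG$ lies in $\Sh_{\syn}(X)$. Hence so does $\sF/\sG$, the cokernel of its map to $\sF/j_!j^*\sG$. Therefore $\sG\in\Sh_{\syn}(X)$.
\end{proof}

\begin{theorem}\label{positive}
The conditions of Proposition \ref{criterion} hold if $k$ is algebraic over $\FF_p$ or algebraically closed.
\end{theorem}
\begin{proof}
Let $\chi$ be a character that embeds in a pure representation. It suffices to show that some power $\chi^m$, $m\geq1$, is elementary: then $\chi^{-1}=\chi^{m-1}\chi^{-m}$ also embeds in a pure representation. By \ref{finite} we may replace $K$ by a finite extension. After such an extension and a Tate twist, $\chi$ is unramified. This settles the case of algebraically closed $k$.

Let $k$ be algebraic over $\FF_p$. We apply de Jong's alterations \cite{dJ1}, the semistable comparison theorem \cite{Ts}, and the weight spectral sequence \cite{Mo}. After a finite extension, they show that $D_{\cris}(\chi)$ is a subquotient of a Tate twist of the crystalline cohomology of a smooth projective $k$-variety. This variety is defined over a finite field $\FF_q\subset k$.

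So $\chi$ is the restriction of a character $\chi_\alpha:G_{\FF_q}\to\overline{\mathbf Q}_p^\times$ taking the geometric Frobenius to a $p$-adic unit $\alpha$. By \cite{KM}, $\alpha$ is algebraic, it is a unit away from $p$, and there is an integer $b$ with $\alpha\overline\alpha=q^b$ in every complex embedding.

Choose a Galois CM field $C\subset\overline{\mathbf Q}_p$ containing $\alpha$ and an imaginary quadratic field in which $p$ splits. Complex conjugation acts freely on the primes of $C$ above $p$. Let $v$ be the prime given by the embedding, and $h$ the class number. Let $\Phi$ run through the sets of primes above $p$ that contain exactly one prime of each conjugate pair and do not contain $v$. Write
$$\Big(\prod_{w\in\Phi}w^{\operatorname{ord}_w(q)}\Big)^h=(\beta_\Phi),\qquad\pi_\Phi=q^h\beta_\Phi/\overline\beta_\Phi.$$
Then $\pi_\Phi$ is an ordinary Weil $q^{2h}$-number and a unit at $v$.

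The characteristic functions of the sets $\Phi$ span the $\mathbf Q$-vector space of functions $s$ such that $s(v)=0$ and $s(w)+s(\overline w)$ is constant. The function $w\mapsto\operatorname{ord}_w(\alpha)/\operatorname{ord}_w(q)$ belongs to this space. By Kronecker's theorem, $\alpha^{2hm}=\prod\pi_\Phi^{a_\Phi}$ for some $m\geq1$ and $a_\Phi\in\Z$. Thus $\chi_\alpha^m=\prod\chi_{\pi_\Phi}^{a_\Phi}$ on the Galois group of $\FF_{q^{2h}}$.

We may assume that $\FF_{q^{2h}}\subset k$. By Honda--Tate theory, $\chi_{\pi_\Phi}$ occurs in the $p$-adic \'etale $H^1$ of an ordinary abelian variety over $\FF_{q^{2h}}$. The $H^1$ of its Serre--Tate canonical lift is the direct sum of that group and a Tate twist of its dual. Over $\overline{\mathbf Q}_p$ it is therefore a sum of characters. So $\chi^m$ is a constituent of a semisimple pure representation, and hence is pure.
\end{proof}

\section{Transcendental residue fields}
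In this section $k$ is the perfect closure of an infinite finitely generated field $k_0$. Let $t_1,\dots,t_d\in W(k)$ be the Teichm\"uller lifts of a separating transcendence basis of $k_0/\FF_p$. Let $\sO\subset W(k)$ be the Cohen ring of $k_0$ that contains them, and put $F=\sO[1/p]$. Put $L=W(\overline k)[1/p]$, and let $\breve F\subset L$ be the completed maximal unramified extension of $F$.

Both $F$ and $\breve F$ are stable under $\sigma$. The field $\sigma^{-n}\breve F=\breve F(t_i^{1/p^n})$ is finite over $\breve F$. The union of these fields is henselian, with uniformizer $p$ and residue field $\overline k$. It is therefore the algebraic closure of $\breve F$ in $L$.

\subsection{Analytic derivations}
\begin{definition}
An \emph{affinoid subring} of $L$ is the image of a continuous $\breve F$-algebra map $\breve F\langle X_1,\dots,X_m\rangle\to L$, with its quotient topology. A derivation $\partial:L\to L$ is \emph{analytic} if its restriction to every affinoid subring is continuous. We write $\sD$ for the $L$-vector space of analytic derivations, and $\sD_0$ for the subspace of those that vanish on $\breve F$.
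\end{definition}

The affinoid subrings form a filtered system whose union is $L$.

\begin{lemma}\label{derivations}
\leavevmode
\begin{enumerate}
\item $\sD$ is stable under brackets. Both $\sD$ and $\sD_0$ are stable under $\partial\mapsto\partial^\sigma=\sigma\partial\sigma^{-1}$.
\item The map $\partial\mapsto(\partial t_i/t_i)_i$ identifies $\sD/\sD_0$ with $L^d$. It transforms $\partial\mapsto\partial^\sigma$ into $p^{-1}\sigma$.
\item An element of $L$ killed by $\sD_0$ lies in $\sigma^{-n}\breve F$ for some $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota:\breve F\langle X\rangle\to L$ be as in the definition. Let $D_j$ run through the commuting derivations $\partial/\partial t_i$ and $\partial/\partial X_i$ of its source. The continuous derivations along $\iota$ are the sums $\sum c_j\iota D_j$ with $c_j\in L$. If $\partial\iota=\sum c_j\iota D_j$ and $\partial'\iota=\sum c'_j\iota D_j$, then
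$$[\partial,\partial']\iota=\sum(\partial c'_j-\partial'c_j)\,\iota D_j.$$
So $\sD$ is stable under brackets. The map $\sigma^{-1}$ sends the affinoid subring generated by elements $x_j$ continuously onto the one generated by the $\sigma^{-1}x_j$ and the $t_i^{1/p}$. Also, $\sD_0$ kills the algebraic extension $\sigma^{-1}\breve F$. This proves (1). The formula in (2) follows from $\partial(t_i^{1/p})=p^{-1}t_i^{1/p}\,\partial t_i/t_i$.

Let $A$ be an affinoid subring, with a Noether normalization $B=\breve F\langle X\rangle\subset A$. The derivations $D_j$ of $B$ extend to $\Frac A\subset L$. The extensions are continuous on $A$, because $A$ is a finite $B$-module. So there is a continuous derivation $A\to L$ with prescribed values on the $t_i$.

Let $z\in A$ be transcendental over $\breve F$. Then some $\partial/\partial X_i$ does not kill $z$. Otherwise they would all kill the coefficients of the minimal polynomial of $z$ over $\Frac B$, and these would lie in $\breve F$. So there is a continuous $\breve F$-linear derivation $A\to L$ taking $z$ to $1$.

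In both cases, the solutions for varying $A$ form a filtered inverse system of nonempty finite dimensional affine spaces over $L$. Such a system has a nonempty limit. This gives the surjectivity in (2), and it gives (3).
\end{proof}

\subsection{The slope decomposition of an $F$-isocrystal}
\begin{num}\label{isocrystals}
A \emph{$(\phi,\nabla)$-module} is a finite dimensional $F$-vector space $E$ with an integrable connection $\nabla=\sum\nabla_i\,dt_i$ and a horizontal isomorphism $\phi:\sigma^*E\to E$. Let $U$ be a smooth connected $\FF_p$-variety with function field $k_0$. An $F$-isocrystal on $U$ has a generic fiber, which is a $(\phi,\nabla)$-module. We say that a $(\phi,\nabla)$-module is \emph{overconvergent} if it is the generic fiber of an overconvergent $F$-isocrystal on some $U$. We need three known results.
\begin{enumerate}
\item The generic fiber functor is fully faithful on convergent $F$-isocrystals on $U$ (\cite[Thm.~1.1]{dJ2}, applied in codimension one, and \cite[Thm.~2.2.3]{DK}). So it is also fully faithful on overconvergent ones \cite{Ke}. In particular, overconvergent $(\phi,\nabla)$-modules are stable under kernels and cokernels.
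\item The rational crystalline cohomology of a smooth projective $k_0$-variety is overconvergent \cite{La}.
\item Let $\sE$ be an overconvergent $F$-isocrystal on $U$ with constant slopes and generic fiber $E$. Let $P\subset G\subset GL(E_L)$ be the monodromy groups of the underlying convergent and overconvergent isocrystals at the geometric generic point. Then $P$ is the stabilizer in $G$ of the increasing slope filtration \cite[Thm.~1.1.1]{DA2}.
\end{enumerate}
In (3), the Frobenius structure makes $\mathfrak g=\Lie G$ a $\phi$-stable subspace of $\End(E_L)$. So it is graded by slopes, $\mathfrak g=\bigoplus\mathfrak g_s$, and $\Lie P=\mathfrak g_{\leq0}$.
\end{num}

\begin{num}
Let $E$ be a $(\phi,\nabla)$-module and let $\partial\in\sD$. We extend $\partial$ to $E_L=E\otimes_FL$ in two ways. The first is
$$\nabla_\partial(x\otimes c)=\sum_i\nabla_ix\otimes c\,\partial t_i+x\otimes\partial c.$$
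For the second, call $x\in E_L$ a \emph{slope vector} if $\phi^ax=p^bx$ for some integers $a>0$ and $b$. By the Dieudonn\'e--Manin theorem, the slope vectors span a $\Qp^{\mathrm{nr}}$-form of $E_L$. Every $\phi$-stable subspace is spanned by slope vectors. Let $\partial^\circ$ be the extension of $\partial$ that kills the slope vectors.

The difference $\omega(\partial)=\nabla_\partial-\partial^\circ$ lies in $\End_L(E_L)$. It is $L$-linear in $\partial$ and compatible with tensor constructions. Both extensions are compatible with Frobenius and with brackets, so
\begin{align}
\omega(\partial^\sigma)&=\phi\,\omega(\partial)\,\phi^{-1},\label{frobenius}\\
\omega([\partial,\partial'])&=[\partial^\circ,\omega(\partial')]-[\partial'^\circ,\omega(\partial)]+[\omega(\partial),\omega(\partial')].\label{maurer}
\end{align}
\end{num}

\begin{proposition}\label{transcendence}
In the situation of \ref{isocrystals}(3), we have $\mathfrak g_{<0}\subset\omega(\sD)$.
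\end{proposition}
\begin{proof}
Put $\mathfrak t=\omega(\sD)$. By \eqref{frobenius} it is $\phi$-stable, hence spanned by slope vectors of $\End(E_L)$. So it is stable under the operators $[\partial^\circ,-]$. By \eqref{maurer} it is a Lie algebra.

The slope filtration of $E$ is horizontal. The slope vectors of an isoclinic $(\phi,\nabla)$-module are defined over $\breve F$ and are horizontal; this is the usual trivialization of unit root modules over a separably closed field. So $\omega$ vanishes on the graded pieces, and $\mathfrak t$ strictly lowers slopes. Thus $\mathfrak t$ is the Lie algebra of a unipotent subgroup of $GL(E_L)$.

A unipotent group has no nontrivial characters. By Chevalley's theorem, $\mathfrak t$ is therefore the annihilator of a vector in $E'_L$, where $\sE'$ is a finite sum of tensor constructions on $\sE$ and $E'$ is its generic fiber. It suffices to show that $\mathfrak g_{<0}$ kills $(E'_L)^{\mathfrak t}$. This space is $\phi$-stable, so we need only consider a slope vector $x$ in it, say with $\phi^ax=p^bx$.

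We have $\nabla_\partial x=0$ for all $\partial\in\sD$. By Lemma \ref{derivations}(3), $x\in E'\otimes_F\sigma^{-n}\breve F$ for some $n$. Since $x=p^{-bn}\phi^{an}x$, in fact $x\in E'\otimes_F\breve F$. By Lemma \ref{derivations}(2), $x$ is horizontal.

The horizontal slope vectors of slope $b/a$ in $E'\otimes_F\breve F$ span a subspace stable under $\phi$, $\nabla$, and $G_{k_0}$. It descends to an isoclinic submodule $S\subset E'$, with $x\in S_L$. The module $S$ embeds in the graded piece of $E'$ of slope $b/a$. Sub-objects of an isoclinic $F$-isocrystal are governed by the Galois action on slope vectors, and $G_{k_0}\to\pi_1(U)$ is surjective. So $S$ is the generic fiber of a convergent $F$-isocrystal on $U$. By \ref{isocrystals}(1), this is a sub-object of $\sE'$.

Hence $S_L$ is stable under $P$, and so under $\mathfrak g_{<0}$. Being isoclinic, it is killed by $\mathfrak g_{<0}$.
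\end{proof}

\subsection{Hyodo--Kato cohomology over a Cohen ring}
\begin{proposition}\label{HK}
Let $X$ be the generic fiber of a projective strictly semistable $\sO_K$-scheme $\sX$, and put $D=D_{\st}(H^i(X_{\ovk},\Qp(m)))$. Replace $k_0$ by $k_0^{1/p^n}$ and the $t_j$ by $t_j^{1/p^n}$, for $n$ large. Then $K$ has a uniformizer $\pi$ algebraic over $F$, and there is a $(\phi,\nabla)$-module $M$ with an $F$-linear operator $N$ such that:
\begin{enumerate}
\item $M\otimes_FK_0\simeq D$, compatibly with $\phi$ and $N$;
\item $M$ is an iterated extension of overconvergent $(\phi,\nabla)$-modules;
\item for $\partial\in\sD_0$, extended to $L(\pi)$, the Hodge filtration of $M\otimes_FL(\pi)$ satisfies $(1\otimes\partial)\Fil^j\subset\Fil^{j-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $m=0$.

\emph{Step 1: descent.} The union of the rings $\sigma^{-n}\sO$ is dense in $W(k)$. By Krasner's lemma we may assume that $\pi$ is a root of an Eisenstein polynomial over $\sO$. The ring $\sO_K/p$ is the union of the rings $\sigma^{-n}\sO[\pi]/p$. So we may also assume that the reduction of the log scheme $\sX$ modulo $p$ descends, with its semistable charts, to a projective log scheme $\sX_1$ over $\sO[\pi]/p$.

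Let $Y$ be the fiber of $\sX_1$ over $k_0$. Let $M$ be the rational log crystalline $H^i$ of $Y$ over $(\sO,1\mapsto0)$. It carries $\phi$ and $N$, and crystalline base change gives it a connection. Base change to $W(k)$ gives Hyodo--Kato cohomology \cite{HK}, so (1) is the semistable comparison theorem \cite{Ts}.

\emph{Step 2: d\'evissage.} Let $Y_I$ be the intersections of the components of $Y$. They are smooth and projective over $k_0$. Lift affine opens of $Y$ to formal schemes \'etale over rings $\sO[T_1,\dots,T_e]/(T_1\cdots T_c)$. Exactify the immersions of the intersections of these opens into the products of the lifts. Exactification only adjoins invertible ratios of coordinates. So each term $\sP$ of the resulting embedding system again has strict normal crossings, with smooth strata $\sP_I$. Its divided power envelope is locally a divided power polynomial algebra over a lift of $Y$.

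The log de Rham complex $\omega^\bullet_{\sP}$ has a Mayer--Vietoris resolution by its restrictions to the $\sP_I$. Let $D_I$ be the divisor cut out on $\sP_I$ by the other components. The exact sequence
$$0\to\Omega^1_{\sP_I}(\log D_I)\to\omega^1_{\sP}|_{\sP_I}\to\sO_{\sP_I}\otimes(\Z^I/\Z)\to0$$
filters the restriction to $\sP_I$, with graded pieces $\Lambda^a(\Z^I/\Z)\otimes\Omega^{\bullet-a}_{\sP_I}(\log D_I)$. The residue filtration reduces these to the complexes $\Omega^\bullet_{\sP_J}$ with $J\supset I$. By the local description of the envelopes, all these sequences remain exact on them.

Thus the log crystalline complex of $Y$ is built, by finitely many distinguished triangles, from shifts and Tate twists of the complexes $\mathrm R\Gamma_{\cris}(Y_J/\sO)$. The triangles are functorial in the divided power base, hence compatible with $\phi$ and $\nabla$. Now (2) follows from \ref{isocrystals}(1), \ref{isocrystals}(2), and Lemma \ref{ringel}.

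\emph{Step 3: the Hyodo--Kato isomorphism is defined over $F(\pi)$.} Let $S$ be the $p$-adically completed divided power envelope of $\sO[u]\to\sO[\pi]/p$, $u\mapsto\pi$, with the log structure given by $u$. Put
$$H_S=H^i_{\cris}(\sX_1/S)[1/p],\qquad H_\pi=H^i_{\cris}(\sX_1/\sO[\pi])[1/p].$$
Specializing $u$ to $0$ and to $\pi$ gives maps $H_S\to M$ and $H_S\to H_\pi$. Denote by a prime the same groups formed over $W(k)$, so that $M'=D$ and $H'_\pi=H_\pi\otimes_FK_0=H^i_{\dr}(X)$.

The map $H'_S\to M'$ has a unique $\phi$-equivariant linear section $s$, and the Hyodo--Kato isomorphism is induced by $s$ followed by $H'_S\to H'_\pi$ (\cite[\S5]{HK}, \cite[\S4.4]{Ts}). For any linear section $s_0$ we have $s=\lim_n\phi^ns_0\phi^{-n}$.

The complexes computing the primed groups are completed base changes of those computing the unprimed ones. Moreover, $\sO\to W(k)$ has a continuous $\sO$-linear retraction, since the monomials in the $t_j$ with exponents in $\Z[1/p]\cap[0,1)$ form a topological basis. So $H_S\to M$ is surjective, and we can take $s_0$ to be defined over $F$.

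Since $\phi^n(M)$ spans $M$ over $F$, each $\phi^ns_0\phi^{-n}$ is then defined over $F$. The subspace $H_\pi$ is closed in $H'_\pi$. So the Hyodo--Kato isomorphism comes from an isomorphism $M\otimes_FF(\pi)\simeq H_\pi$.

\emph{Step 4: transversality.} The ring $\sO_L$ is the filtered union of the images $A^+$ of the maps $\sO_{\breve F}\langle X\rangle\to\sO_L$. So the base change of $\sX$ to $\sO_L[\pi]$ descends, with its charts, to a projective log scheme $\sX_A$ over some $A^+[\pi]$. Enlarging $A^+$, we may assume that the identification of its reduction modulo $p$ with a base change of $\sX_1$ descends as well.

Put $A=A^+[1/p]$. The comparison of crystalline and de Rham cohomology gives
$$H^i_{\dr}(\sX_A/A^+[\pi])[1/p]\simeq H_\pi\otimes_FA.$$
By its crystalline description, the Gauss--Manin connection along a continuous $\breve F$-linear derivation $\delta:A\to L$ corresponds to $1\otimes\delta$. The restriction to $A$ of any $\partial\in\sD_0$ is such a derivation. So (3) is Griffiths transversality at the generic point of $A[\pi]$.
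\end{proof}

\subsection{The unit root character of a quintic threefold}
\begin{num}\label{quintic}
The Hasse invariant of a quintic form $Q$ in five variables is the coefficient of $(x_0\cdots x_4)^{p-1}$ in $Q^{p-1}$. It is not identically zero, as $Q=x_0\cdots x_4$ shows. Choose a Lefschetz pencil of quintic threefolds over a finite field $\FF_q$ whose generic member has nonzero Hasse invariant.

After a finite extension of $K$, we can embed the function field of the pencil in $k_0$. This gives a smooth quintic threefold over $k_0$. Its rational crystalline $H^3$, which we call $H$, is the generic fiber of an overconvergent $F$-isocrystal $\sH$ on some $U$. The slope $0$ part $H_0$ of $H_L$ is a line. The cup product puts it in duality with the slope $3$ part $H_3$.

The geometric $\ell$-adic monodromy of the pencil is Zariski dense in the symplectic group \cite[5.10]{De2}. This persists under the dominant map $U\to\mathbf P^1$. By \cite{KM}, $\sH$ is a companion of the $\ell$-adic cohomology sheaf. Pure companions have the same connected geometric monodromy group, with the same tautological representation, over an algebraically closed field of coefficients \cite{DA1}. So the monodromy Lie algebra of the overconvergent isocrystal $\sH$ is $\mathfrak{sp}(H_L)$. All this remains true over finite extensions of $k_0$.

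Lift the quintic to $W(k)$, and let $V$ be the \'etale $H^3$ of the lift, viewed as a representation of $G_K$. The slope $0$ line of $D_{\cris}(V)$ is a weakly admissible sub-object, because the Hodge weights are nonnegative. It corresponds to an unramified character $\chi\subset V$, which is the action of $G_k$ on $H_0^{\phi=1}$.
\end{num}

\begin{theorem}\label{negative}
The character $\chi$ is not constructible. Consequently, for every $K$ whose residue field is the perfect closure of an infinite finitely generated field, some pure representation has a subrepresentation that is not constructible.
\end{theorem}
\begin{proof}
The second assertion follows from the first by inducing to the original field, using \ref{finite}.

Suppose that $\chi$ is constructible. By Theorem \ref{image}(2) it is elementary, so $\chi^{-1}$ embeds in some $H^i(X_{\ovk},\Qp(m))$ with $X$ smooth and projective. By \cite[Thm.~6.5]{dJ1}, after a finite extension of $K$ we may assume that $X$ has a projective strictly semistable model. Let $M$ be as in Proposition \ref{HK}. The embedding gives a nonzero vector $x\in M_L$ on which $G_k$ acts by $\chi^{-1}$, and which satisfies
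$$\phi x=x,\qquad Nx=0,\qquad x\in\Fil^0.$$

Consider the $L$-subspace $Z=\{(1\otimes\partial)x:\partial\in\sD_0\}$ of $M_L$. It is $\phi$-stable by Lemma \ref{derivations}(1). It is killed by $N$, since $N$ is defined over $F$. It lies in $\Fil^{-1}$ by Proposition \ref{HK}(3). Weak admissibility of $M_L$, applied to the isoclinic parts of $Z$, shows that all slopes of $Z$ are $\geq-1$.

Filter $M$ with overconvergent graded pieces. Let $E$ be the graded piece attached to the first step that contains $x$ after tensoring with $L$. Let $v\in E_L$ be the image of $x$; it is nonzero. As $v$ is a slope vector, $\omega(\partial)v=\nabla_\partial v$. So $\omega(\sD_0)v$ is a quotient of $Z$. By Lemma \ref{derivations}(2) and \eqref{frobenius}, the quotient $\omega(\sD)v/\omega(\sD_0)v$ is isoclinic of slope $-1$, or zero. Hence
\begin{equation}\label{bound}
\text{all slopes of }\omega(\sD)v\text{ are }\geq-1.
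\end{equation}

Choose $U$ such that $E\oplus H$ is the generic fiber of an overconvergent $F$-isocrystal $\sE\oplus\sH$ with constant slopes. Let $P$ and $\mathfrak g$ be attached to it as in \ref{isocrystals}(3). Unit root $F$-isocrystals on $U$ are equivalent to representations of $\pi_1(U)$. So $v$ spans the fiber of a rank one sub-object of the slope $0$ graded piece of $\sE$. Its character is $\chi^{-1}$, so it is dual to the unit root sub-object of $\sH$. Hence $P$ acts on these two lines by inverse characters. In particular, an element of $\mathfrak g_0$ that acts on $H_0$ by a scalar $c$ acts on $v$ by $-c$.

By \ref{quintic}, there is a graded surjection $\mathfrak g\to\mathfrak{sp}(H_L)$. It has a graded Lie algebra section. Indeed, by Mostow's theorem $\mathfrak g$ has a Levi subalgebra stable under the grading torus, and $\mathfrak{sp}(H_L)$ is one of its simple factors.

Restrict the section to $\mathfrak{sl}_2=\mathfrak{sp}(H_0\oplus H_3)$. We obtain an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak g$, where $e\in\mathfrak g_{-3}$ maps $H_3$ to $H_0$, and $h\in\mathfrak g_0$ acts on $H_0$ by $1$. Then $hv=-v$. In a finite dimensional $\mathfrak{sl}_2$-module, $e$ is injective on the spaces of negative weight. So $ev$ is a nonzero vector of slope $-3$. By Proposition \ref{transcendence} it lies in $\omega(\sD)v$. This contradicts \eqref{bound}.
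\end{proof}

\begin{remark}
For a family of ordinary abelian varieties, $\mathfrak g_{<0}$ has slope $-1$ only, so \eqref{bound} imposes no condition. In that case canonical lifts show that the unit root characters are pure. Over a finite field, the proof of Theorem \ref{positive} shows that such characters account for all the others, up to taking powers. Over a function field they do not.
\end{remark}

\end{document}
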